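\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\def\lra{\longrightarrow}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Coh}{\mathsf{Coh}^{\mathbb{G}_m}}
\newcommand{\NH}{\mathsf{NH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\dC}{\dot{\mathcal{C}}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\UA}{U_{\mcA}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\bj}{\mathbf{j}}
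\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\bmat}[3]{\begin{bmatrix} #1 ; #2 \\ #3 \end{bmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\title{A categorification of the entire Lusztig integral form of quantum $\slt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a monoidal triangulated category whose Grothendieck ring is the unital Lusztig integral form of quantum $\slt$. Equivariant coherent sheaves on projective spaces map to it, and it maps to Lauda's categorification of the idempotented form. An additive version categorifies the Kostant form.
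\end{abstract}

\tableofcontents

\section{Introduction}

In this paper Lusztig's integral form of quantum $\slt$, with its Cartan part and without weight idempotents, is realized as the Grothendieck ring of a monoidal triangulated category. The commutator of $E$ and $F$ lifts to the cone of a single morphism, and this cone is the image of the structure sheaf of $\PP^1$ under a monoidal functor.

\vspace{0.07in}

Let $\mcA=\Z[q,q^{-1}]$, let $\UA$ be the Lusztig integral form, and let $\UA^0$ be its Cartan subalgebra, see Section~\ref{sec_ring}. Fix an algebraically closed field $\kk$ of any characteristic. Pushforward along addition of divisors on $\PP^1$ makes
\[
\Coh(\PP)=\bigoplus_{n\ge 0}\Coh(\PP^n)
\]
a monoidal category. Khovanov~\cite[Theorem~1.1]{Kh1} identified its Grothendieck ring with a graded ring $R$ which maps onto $\UA^0$ by
\begin{equation}\label{eq_Kh}
[\mcO_{\PP^n}(-c)]\longmapsto \bmat{K}{c}{n}.
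\end{equation}
We extend this picture from the Cartan subalgebra to all of $\UA$.

\begin{thm}\label{thm_main}
There is an idempotent complete $\kk$-linear monoidal triangulated category $\mcD$, with a grading shift $q$, that has the following properties.
\begin{enumerate}
\item[(a)] $K_0(\mcD)\cong \UA$ as $\mcA$-algebras.
\item[(b)] There is an exact monoidal functor from $\mcD$ to families of complexes in Lauda's 2-category, lifting the map $u\mapsto (u1_\lambda)_{\lambda\in\Z}$.
\item[(c)] There is an exact monoidal functor $\Theta: D^b(\Coh(\PP))\lra \mcD$ with
\[
[\Theta(\mcO_{\PP^n}(-c))]=\bmat{K^{-1}}{c}{n},\qquad n\ge 0,\ c\in \Z.
\]
There are objects $\sE,\sF^\circ$ with classes $E,F$ and a distinguished triangle
\begin{equation}\label{eq_triangle}
\sE\,\sF^\circ\lra \sF^\circ\sE\lra \Theta(\mcO_{\PP^1})\lra \sE\,\sF^\circ[1].
\end{equation}
\end{enumerate}
\end{thm}

Thus $\Theta$ lifts \eqref{eq_Kh}, up to the Chevalley involution. Idempotent completeness is an essential part of (a). Without it, one could realize any subring of an already categorified ring by passing to a dense subcategory~\cite{Th}.

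The construction starts from a nilHecke object $\sE$ with a dual $\sF$ on one side. These data give a crossing $\sE\sF\to\sF\sE$. We add a crossing $h$ in the opposite direction, so that both double crossings equal a difference of two dots. Such a morphism exists in Lauda's 2-category in every weight, and its relations do not mention the weight. The resulting additive category $\dC$ categorifies a subring of $\UA$ containing $K^{-2}$ (Section~\ref{sec_additive}). The element $K^{-2}$ lifts to a three-term complex $\sZ$. In Section~\ref{sec_invert} we show that $\sZ$ is central up to grading shifts, invert it, and prove (a) and (b). Part (c) is proved in Section~\ref{sec_sheaves}.

\vspace{0.07in}

At $q=1$ no complexes are needed. Let $U_\Z\subset U(\mathfrak{sl}_2)$ be the Kostant form, generated by the divided powers $e^{(n)},f^{(n)}$.

\begin{thm}\label{thm_kostant}
Forgetting the grading in $\dC$ gives an additive monoidal category with split Grothendieck ring $U_\Z$. The monomials
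\[
e^{(a)}f^{(b)}e^{(c)}\ \ (b\ge a+c),\qquad f^{(a)}e^{(b)}f^{(c)}\ \ (b>a+c)
\]
form a basis of $U_\Z$ with nonnegative structure constants.
\end{thm}

\vspace{0.07in}

Whether $\UA^0$ or $\UA$ can be categorified is listed as an open question in~\cite{Kh1}, following~\cite{Ma,GMSW}. The closest earlier result is Khovanov's sequel~\cite{Kh2}, which answers the question for $\UA^0$ by a colimit of the categories $\Coh(\PP^n)$. Khovanov, Martinez and Zhou~\cite[Section~1]{KMZ} subsequently asked for a categorification of the entire $U_\Z$, and for its relation to the idempotented categorifications of~\cite{La,KL3,Ro}. Theorems~\ref{thm_main} and~\ref{thm_kostant} provide categorifications of $\UA$ and $U_\Z$, together with such a relation. The authors of~\cite{KMZ} also expect $E$ and $F$ to lift to biadjoint functors, and we obtain only one of the two adjunctions. We do not lift the comultiplication, and we do not claim that $\Theta$ is fully faithful.

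Several ingredients are borrowed. The presentation with one adjunction is due to Chuang and Rouquier~\cite{CR,Ro}. Our relations on $h$ deform the type $A_2$ relations of~\cite{KL1,Ro} by cups and caps. Deformations of a similar kind occur for iquantum groups in~\cite{BWW}, and the underlying inhomogeneous Serre relations are those of a down-up algebra~\cite{BR}. The central structure on $\sZ$ is modeled on the braiders used to localize quiver Hecke algebras in~\cite{KKOP}, and the colimit follows~\cite{Kh2}. The nilHecke action in Section~\ref{sec_sheaves} is analogous to the one on powers of root modules in~\cite{BKM}.

\section{Ring \texorpdfstring{$U'$}{U'} and the integral form of quantum \texorpdfstring{$\slt$}{sl(2)}}
\label{sec_ring}

{\bf Lusztig integral form.}
Let $U$ be the $\Q(q)$-algebra with generators $E,F,K^{\pm1}$ and relations
\[
KE=q^2EK,\quad KF=q^{-2}FK,\quad EF-FE=[K;0],\qquad\text{where}\quad [K;c]=\frac{q^cK-q^{-c}K^{-1}}{q-q^{-1}}.
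\]
We use balanced quantum factorials and write $X^{(n)}=X^n/[n]!$. The integral form $\UA$ is the $\mcA$-subalgebra generated by $K^{\pm1}$ and all $E^{(n)},F^{(n)}$. Its Cartan subalgebra $\UA^0$ is generated by the elements
\[
\bmat{K}{c}{n}=\frac{[K;c][K;c-1]\cdots[K;c-n+1]}{[n]!}.
\]
Setting $q=K=1$ gives a ring homomorphism $\UA\to U_\Z$, see~\cite{Lu1}.

\vspace{0.07in}

{\bf Ring $U'$.}
Put $\tF=qFK^{-1}$, so that $\tF^{(n)}=q^{n^2}F^{(n)}K^{-n}$. Let $U'\subset\UA$ be the $\mcA$-subalgebra generated by all $E^{(n)}$ and $\tF^{(n)}$. It contains
\begin{equation}\label{eq_mu}
\mu:=\tF E-q^{-2}E\tF=\frac{1-K^{-2}}{1-q^2},
\end{equation}
and hence $K^{-2}$. A monomial has \emph{content} $(m,n)$ if its degrees in $E$ and $\tF$ are $m$ and $n$. We order contents by $(m-i,n-i)\preceq(m,n)$ for $i\ge0$. Consider the monomials
\begin{equation}\label{eq_monomials}
E^{(a)}\tF^{(b)}E^{(c)}\ \ (b\ge a+c),\qquad \tF^{(a)}E^{(b)}\tF^{(c)}\ \ (b>a+c).
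\end{equation}
Exactly $\min(m,n)+1$ of them have content $(m,n)$, so $d_{m,n}:=\binom{\min(m,n)+2}{2}$ of them have content $\preceq(m,n)$.

\begin{prop}\label{prop_ring}
(a) We have $U'K^m\subset U'K^{m+2}$ for all $m$, and
\[
\UA=\Bigl(\bigcup_k U'K^{2k}\Bigr)\oplus\Bigl(\bigcup_k U'K^{2k+1}\Bigr).
\]
(b) Words in $E,\tF$ of content $\preceq(m,n)$ span a $\Q(q)$-subspace of dimension at least $d_{m,n}$. The same holds over $\Q$ for words in $e,f$.
\end{prop}

\begin{proof}
The inclusions hold since $K^{-2}\in U'$. As $K$ normalizes $U'$, the sum in (a) is a subring, and it contains the generators of $\UA$. The sum is direct because $U$ has a $\Z/2$-grading with $E$ even and $F,K$ odd. For (b), the elements $\tF^{n-k}\mu^jE^{m-k}$ with $0\le j\le k\le\min(m,n)$ lie in the span, and they are independent by the PBW theorem. For $e,f$, replace $\mu$ by $fe-ef$.
\end{proof}

\section{An additive categorification of \texorpdfstring{$U'$}{U'}}
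\label{sec_additive}

\subsection{Generators and relations}

Tensor products are written by juxtaposition. A subscript $i$ means that a morphism is applied starting at the $i$-th letter from the left. Let $\mcC$ be the strict graded $\kk$-linear monoidal category generated by objects $\sE,\sF$ and morphisms
\[
x:\sE\to\sE,\qquad \tau:\sE\sE\to\sE\sE,\qquad \eta:\one\to\sF\sE,\qquad \eps:\sE\sF\to\one,\qquad h:\sF\sE\to\sE\sF
\]
of degrees $2,-2,0,0,4$, subject to \eqref{eq_zigzag}--\eqref{eq_braid} below. The first relations are
\begin{gather}
\eps_1\eta_2=\id_\sE,\qquad \eps_2\eta_1=\id_\sF,\label{eq_zigzag}\\
\tau^2=0,\qquad \tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2,\qquad \tau x_1-x_2\tau=x_1\tau-\tau x_2=1.\label{eq_nh}
\end{gather}
Define
\[
x=\eps_2x_2\eta_1:\sF\to\sF,\qquad \sigma=\eps_3\tau_2\eta_1:\sE\sF\to\sF\sE,\qquad \tau'=\eps_3\sigma_2\eta_1:\sF\sF\to\sF\sF.
\]
We picture morphisms as going upward, and call $x$ a dot, $\eta$ a cup and $\eps$ a cap. The letter $\psi$ stands for whichever of the crossings $\tau,\tau',\sigma,h$ fits the source. The remaining relations are
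\begin{gather}
hx_1=x_2h,\quad hx_2=x_1h,\quad h\sigma=x_1-x_2,\quad \sigma h=x_2-x_1,\quad h\eta=0,\quad \eps h=0,\label{eq_h}\\
\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=
\begin{cases}
1-\eta_2\eps_1&\text{on }\sE\sF\sE,\\
1-\eta_1\eps_2&\text{on }\sF\sE\sF,\\
0&\text{on }\sF\sE\sE\text{ and }\sF\sF\sE.
\end{cases}\label{eq_braid}
\end{gather}

Bending strands gives the following standard consequences of \eqref{eq_zigzag} and \eqref{eq_nh}. None of them involves $h$.
\begin{gather}
x_1\eta=x_2\eta,\qquad \eps x_1=\eps x_2,\qquad \eps_2\psi_1=\eps_1\psi_2,\qquad \psi_1\eta_2=\psi_2\eta_1,\label{eq_fork}\\
x_2\sigma-\sigma x_1=x_1\sigma-\sigma x_2=\eta\eps,\qquad x_2\tau'-\tau'x_1=\tau'x_2-x_1\tau'=1,\qquad \tau'^2=0,\label{eq_slide}\\
\psi_1\psi_2\psi_1=\psi_2\psi_1\psi_2\quad\text{on }\sE\sE\sF,\ \sE\sF\sF,\ \sF\sF\sF.\label{eq_braid2}
\end{gather}
For \eqref{eq_braid2}, note that $\psi_1\psi_2$ on $XY\sF$ is the mate of $\psi_2\psi_1$ on $\sE XY$. So the braid relation passes from $\sE XY$ to $XY\sF$.

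The list \eqref{eq_zigzag}--\eqref{eq_braid2} is preserved by the \emph{mirror symmetry}: reverse the order of tensor factors, exchange $\sE$ with $\sF$ and $\tau$ with $\tau'$, and replace $h$ by $-h$.

Let $\dC$ be obtained from $\mcC$ by adding grading shifts and finite direct sums, keeping the morphisms of degree zero, and splitting idempotents. A morphism $X\to Y$ of degree $d$ becomes a morphism $q^dX\to Y$. When shifts are omitted below, morphisms of all degrees are allowed. The nilHecke actions give objects with $\sE^n\cong[n]!\,\sE^{(n)}$ and $\sF^n\cong[n]!\,\sF^{(n)}$.

\subsection{A functor to Lauda's 2-category}

The 2-category $\mfU$ of~\cite{Ro} has objects $\lambda\in\Z$ and generating 1-morphisms $\mathcal E1_\lambda:\lambda\to\lambda+2$ and $\mathcal F1_\lambda:\lambda\to\lambda-2$. Its 2-morphisms are generated by $x,\tau,\eta,\eps$, subject to \eqref{eq_zigzag}, \eqref{eq_nh}, and by inverses of
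\begin{equation}\label{eq_rho}
\begin{aligned}
(\sigma,\eta,x_1\eta,\dots,x_1^{-\lambda-1}\eta)&:\ \mathcal{EF}1_\lambda\oplus 1_\lambda^{\oplus(-\lambda)}\lra\mathcal{FE}1_\lambda,&&\lambda\le0,\\
(\sigma,\eps,\eps x_1,\dots,\eps x_1^{\lambda-1})^T&:\ \mathcal{EF}1_\lambda\lra\mathcal{FE}1_\lambda\oplus 1_\lambda^{\oplus\lambda},&&\lambda\ge0.
\end{aligned}
\end{equation}
In weight $\lambda$ the degrees of $\eta$ and $\eps$ are $1+\lambda$ and $1-\lambda$. By~\cite{Br}, this is Lauda's 2-category. We use two facts from~\cite{La,KL3}.
\begin{itemize}
\item The Karoubi envelope $\dot\mfU$ is Krull--Schmidt, and its Grothendieck ring is the idempotented integral form $\dot U_\mcA$.
\item $\End(\mathcal E^n1_\lambda)$ is the tensor product of the nilHecke algebra $\NH_n$ and a polynomial ring with generators of positive degree.
\end{itemize}
By \eqref{eq_rho}, in every weight there are finite expansions
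\begin{equation}\label{eq_expand}
\id_{\mathcal{FE}1_\lambda}=\sigma g+\sum_i x_1^i\eta\, g_i,\qquad
\id_{\mathcal{EF}1_\lambda}=g'\sigma+\sum_i g_i'\,\eps x_1^i .
\end{equation}
Families of complexes form a monoidal triangulated category
\[
\widehat\mfU=\bigoplus_{d\in 2\Z}\ \prod_{\lambda\in\Z}K^b(1_{\lambda+d}\,\dot\mfU\,1_\lambda).
\]

\begin{prop}\label{prop_Phi}
There is a monoidal functor $\Phi:\dC\to\widehat\mfU$ with $\Phi(\sE)=(\mathcal E1_\lambda)_\lambda$ and $\Phi(\sF)=(q^{1-\lambda}\mathcal F1_\lambda)_\lambda$, which sends $x,\tau,\eta,\eps$ to the 2-morphisms of the same names.
\end{prop}

\begin{proof}
The shift gives $\eta$ and $\eps$ degree zero. We first find, in each weight, a 2-morphism $h$ with
\begin{equation}\label{eq_h_char}
h\sigma=x_1-x_2,\qquad hx_1^i\eta=0\quad\text{for all } i\ge0.
\end{equation}
Note that $\sigma(x_1-x_2)=(x_2-x_1)\sigma$ by \eqref{eq_slide}. For $\lambda\le0$, define $h$ by imposing \eqref{eq_h_char} for $i<-\lambda$. Then $\sigma h=x_2-x_1$, as one sees by precomposing with \eqref{eq_rho}. Hence $\sigma hx_1^i\eta=0$ for all $i$, and \eqref{eq_h_char} follows because $\sigma$ is a monomorphism. For $\lambda>0$, define $h$ by $\sigma h=x_2-x_1$ and $\eps x_1^ih=0$ for $i<\lambda$. Then \eqref{eq_h_char} follows by postcomposing with \eqref{eq_rho}. In both cases $h$ has degree $4$ after the shift.

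By \eqref{eq_expand}, an identity whose source contains $\sF\sE$ may be checked after precomposing, at that place, with $\sigma$ and with all dotted cups. Relations \eqref{eq_h} follow at once from this test, \eqref{eq_fork}, \eqref{eq_slide} and \eqref{eq_h_char}.

On $\sE\sF\sE$ put $\Delta=h_1\tau_2\sigma_1-\sigma_2\tau_1h_2$. Using \eqref{eq_braid2} and then \eqref{eq_slide},
\[
\Delta\sigma_2=(x_1-x_2)\sigma_2\tau_1-\sigma_2\tau_1(x_2-x_3)
=\sigma_2(x_1\tau_1-\tau_1x_2)-\eta_2\eps_2\tau_1=(1-\eta_2\eps_1)\sigma_2.
\]
With $p_i(u,v)=(u^i-v^i)/(u-v)$ we have $\tau_2x_3^i\tau_2=-p_i(x_2,x_3)\tau_2$, so
\[
\Delta x_3^i\eta_2=h_1\tau_2x_3^i\tau_2\eta_1=-p_i(x_1,x_3)h_1\sigma_1\eta_2=(x_3^i-x_1^i)\eta_2=(1-\eta_2\eps_1)x_3^i\eta_2.
\]
This proves \eqref{eq_braid} on $\sE\sF\sE$. On $\sF\sE\sE$ we compare $\tau_1h_2h_1$ with $h_2h_1\tau_2$. The first kills $x_1^i\eta_1$. So does the second, since $h_2h_1\tau_2x_1^i\eta_1=x_3^ih_2(x_1-x_2)\eta_2=0$. By the case just proved,
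\[
h_2h_1\tau_2\sigma_1=\bigl((x_2-x_3)\tau_1+1\bigr)h_2=\tau_1(x_1-x_3)h_2=\tau_1h_2h_1\sigma_1.
\]
The mirror images of these computations handle $\sF\sE\sF$ and $\sF\sF\sE$.
\end{proof}

\subsection{Hom spaces and the Grothendieck ring}

Place a word $w$ at the bottom and a word $w'$ at the top. A \emph{matching} $\pi:w\to w'$ partitions their letters into pairs, called strands, of three permitted kinds:
\begin{itemize}
\item a through strand joins equal letters at the bottom and the top;
\item a cap joins a bottom $\sE$ to a bottom $\sF$ on its right;
\item a cup joins a top $\sF$ to a top $\sE$ on its right.
\end{itemize}
Let $P_\pi$ be the polynomial ring with one variable of degree $2$ for each strand.

A \emph{diagram} is a composite of dots, crossings, cups and caps. It is \emph{reduced} if it has no dots, closed components or self-crossings, and any two strands cross at most once. Its \emph{level} is the number of crossings $\tau,\tau',\sigma$ minus the number of crossings $h$. Filter $\Hom_\mcC(w,w')$ by the spans of diagrams of level $\le l$. In the associated graded space dots slide freely along strands.

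\begin{prop}\label{prop_basis}
This filtration is finite. Each matching $\pi$ is realized by a reduced diagram, and all such diagrams have the same level and the same class $[\pi]$ in the associated graded space. Moreover,
\[
\gr\Hom_\mcC(w,w')=\bigoplus_{\pi:w\to w'}P_\pi[\pi],
\]
and each summand is a free $P_\pi$-module of rank one.
\end{prop}

The proof is given in Section~\ref{sec_basis}. We record how $\sigma$ acts. Suppose $\pi'$ has $\sE\sF$ in top positions $i,i+1$, and $\pi$ is obtained by exchanging these two endpoints. If the two strands cross in $\pi$, then $\sigma_i[\pi']$ is reduced. Otherwise $[\pi']=h_i[\pi]$. Thus
\begin{equation}\label{eq_sigma_rule}
\sigma_i[\pi']=
\begin{cases}
[\pi]&\text{if the two strands cross in }\pi,\\
(x_{i+1}-x_i)[\pi]&\text{otherwise.}
\end{cases}
\end{equation}
Likewise, precomposition with $\sigma_i$ exchanges two bottom endpoints $\sF\sE$. If their strands already cross, it also multiplies by the difference of their variables. In both situations the factor appears only for two through strands, because of the permitted directions of cups and caps.

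By Proposition~\ref{prop_basis}, hom spaces in $\mcC$ are bounded below and finite-dimensional in each degree. Hence $\dC$ is Krull--Schmidt, and $K_0(\dC)$ is a free $\mcA$-module on the indecomposable objects up to shift.

\begin{thm}\label{thm_additive}
There is an isomorphism of $\mcA$-algebras $K_0(\dC)\cong U'$ taking $[\sE^{(n)}]$ to $E^{(n)}$ and $[\sF^{(n)}]$ to $\tF^{(n)}$. The objects
\begin{equation}\label{eq_objects}
\sE^{(a)}\sF^{(b)}\sE^{(c)}\ \ (b\ge a+c),\qquad \sF^{(a)}\sE^{(b)}\sF^{(c)}\ \ (b>a+c)
\end{equation}
list the indecomposables of $\dC$ up to shift, without repetition.
\end{thm}

\begin{proof}
The algebra $U$ embeds in $\bigoplus_d\prod_\lambda 1_{\lambda+d}\dot U1_\lambda$, where $\dot U=\Q(q)\otimes\dot U_\mcA$. The functor $\Phi$ induces a homomorphism $\gamma$ from $K_0(\dC)$ to this larger algebra, with $\gamma[\sE^{(n)}]=E^{(n)}$ and $\gamma[\sF^{(n)}]=\tF^{(n)}$.

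Let $G_{m,n}\subset K_0(\dC)$ be spanned by the summands of words of content $\preceq(m,n)$. Let $A$ be the algebra of morphisms between words of content $(m,n)$, modulo those which factor through sums of shorter words. By the Krull--Schmidt property, $G_{m,n}/G_{m-1,n-1}$ is the Grothendieck group of finitely generated graded projective $A$-modules.

By Proposition~\ref{prop_basis}, $A$ is generated by dots and crossings. Change the sign of the dot on $\sF$ and drop all terms with caps. Then \eqref{eq_nh}--\eqref{eq_braid}, \eqref{eq_slide} and \eqref{eq_braid2} become the defining relations of the KLR algebra of type $A_2$ and weight $(m,n)$, in the form of~\cite{KL1}. The gradings agree once each word is shifted by three times the number of pairs in which $\sF$ precedes $\sE$. Thus $A$ is a graded quotient of this KLR algebra, and the induced map on $K_0$ is onto, by lifting of idempotents.

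The Grothendieck group of the KLR algebra is the corresponding weight space of $U^+_\mcA(\mathfrak{sl}_3)$, by~\cite[Theorem~1.1]{KL1}. Divided power monomials of the shape \eqref{eq_monomials} form its canonical basis~\cite[14.5.4]{Lu2}. By induction, $G_{m,n}$ is spanned by the classes of $d_{m,n}$ objects from \eqref{eq_objects}. Their images under $\gamma$ are independent, by Proposition~\ref{prop_ring}(b). So the classes of \eqref{eq_objects} form a basis of $K_0(\dC)$, and $\gamma$ is injective with image $U'$.

It remains to show that these objects are indecomposable. By mirror symmetry it is enough to treat $B=\sE^{(a)}\sF^{(b)}\sE^{(c)}$ with $b\ge a+c$. Put $w=\sE^a\sF^b\sE^c$ and $N=\binom a2+\binom b2+\binom c2$. The graded dimension of $\End(w)$ is $([a]![b]![c]!)^2$ times that of $\End(B)$, and this factor has lowest term $q^{-2N}$.

Consider a matching $w\to w$ with $k$ caps, and with $j$ strands going from the lower left group of $\sE$'s to the upper right one. Then $r=j+k$ strands go from the lower right group to the upper left one. Sorted by the groups of letters in which they end, the strands form seven bundles, of sizes
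\[
(m_1,\dots,m_7)=(a-r,\ c-r,\ k,\ k,\ j,\ r,\ b-k).
\]
There are $2N-\sum\binom{m_i}{2}$ pairs of strands with endpoints in a common group. Any other pair which crosses comes from two of the last three bundles. The reduced diagram constructed in Section~\ref{sec_basis} has $r(b-k)$ crossings $h$, and its other crossings have degree $-2$. So its degree is at least
\[
4r(b-k)-2\Bigl(j(b-k)+jr+2N-\sum\binom{m_i}{2}\Bigr)=-2N+2r(b-a-c)+2(r^2-jk).
\]
This exceeds $-2N$ if $r>0$. If $r=0$, the matching permutes each group, and the minimum $-2N$ is attained exactly once. Hence $\End(B)$ is one-dimensional in degree zero.
\end{proof}

\begin{example}
Equation \eqref{eq_mu} gives $q^4\mu E-E\mu=-(1+q^2)E$. By Theorem~\ref{thm_additive}, this relation lifts to an isomorphism
\[
\sE\sF\sE\cong q^{-3}\sE^{(2)}\sF\oplus q^3\sF\sE^{(2)}\oplus\sE.
\]
At $q=1$ it becomes $[[e,f],e]=2e$.
\end{example}

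\begin{proof}[Proof of Theorem~\ref{thm_kostant}]
To forget the grading, keep the objects of $\dC$ and allow sums of morphisms of all degrees. The total multiplicity in $X$ of the shifts of an indecomposable $B$ is the dimension of $\Hom(B,X)$ modulo the graded radical. It is therefore still an isomorphism invariant, and the new split Grothendieck ring is $U'/(q-1)$. This ring maps onto $U_\Z$. The images of the basis \eqref{eq_monomials} are independent by the second part of Proposition~\ref{prop_ring}(b), so the map is an isomorphism. The structure constants are multiplicities of direct summands.
\end{proof}

\section{Inverting the Cartan generator}
\label{sec_invert}

\subsection{Complexes \texorpdfstring{$\sH_j$ and $\sZ$}{H(j) and Z}}

The monoidal triangulated category $\mcT=K^b(\dC)$ is idempotent complete~\cite[Theorem~2.8]{BS}, and $K_0(\mcT)=K_0(\dC)=U'$. For $j\ge0$ define
\begin{align*}
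\sH_j&=\Bigl(\,q^{-2}\sE\sF\oplus\bigoplus_{0\le i<j}q^{2i}\one\xrightarrow{\ (\sigma,\ \eta,\ x_1\eta,\ \dots)\ }\sF\sE\,\Bigr)&&\text{in degrees }-1,0,\\
\sZ&=\Bigl(\,\sE\sF\xrightarrow{\ (x_2,\,-\sigma,\,\eps)^T\ }q^{-2}\sE\sF\oplus q^2\sF\sE\oplus\one\xrightarrow{\ (\sigma,\ x_1,\ \eta)\ }\sF\sE\,\Bigr)&&\text{in degrees }-1,0,1.
\end{align*}
The second is a complex by \eqref{eq_slide}. From \eqref{eq_mu} we get
\begin{equation}\label{eq_classes}
q^{1-j}[\sH_j]\,K=[K^{-1};-j],\qquad [\sZ]=1-(1-q^2)\mu=K^{-2}.
\end{equation}

A \emph{module} is a graded linear contravariant functor from $\mcC$ to graded vector spaces. We identify $\dC$ with the category of finitely generated projective modules. We also allow $j=\infty$, viewing $\sH_\infty$ as a complex of projective modules.

Let $W$ be a tensor product of letters and of complexes $\sH_j$, $\sZ$. Call the latter factors \emph{blocks}. The last term of $W$ is the word $\overline W$ in which each block is replaced by $\sF\sE$. Let $M_W$ be the cokernel of the last differential. The space $M_W(w)$ is a quotient of $\Hom_\mcC(w,\overline W)$ and inherits its filtration. In a matching $w\to\overline W$, a block is
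\begin{itemize}
\item \emph{closed} if its two letters are joined to each other;
\item \emph{straight} if they lie on two through strands which do not cross;
\item \emph{crossed} otherwise, in which case they lie on two strands which cross.
\end{itemize}

\begin{prop}\label{prop_resolution}
Up to a homological shift, $W$ is a projective resolution of $M_W$. The space $\gr M_W(w)$ is a direct sum over matchings $w\to\overline W$ without crossed blocks. Each summand is the polynomial ring on the strands which do not end in a block, tensored with one of the following spaces for each block:
\[
\begin{array}{c|cc}
&\text{straight}&\text{closed}\\ \hline
\sH_j&\kk[t]&\kk[t]/\kk[t]_{<j}\\
\sZ&\kk&0
\end{array}
\]
Here $t$ is a dot on the block, and $\kk[t]_{<j}$ is the space of polynomials of degree less than $j$.
\end{prop}

\begin{proof}
Filter the complex $\Hom_\mcC(w,W)$ by level, adding $1$ for each block which contributes a term $\sE\sF$. This is a finite filtration by subcomplexes. The component $\eps$ of the differential of $\sZ$ vanishes in the associated graded complex.

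A matching into any term of $W$ gives a matching $\pi:w\to\overline W$: exchange the endpoints in each block contributing $\sE\sF$, and insert a cup for each block contributing $\one$. By Proposition~\ref{prop_basis} and \eqref{eq_sigma_rule}, the associated graded complex is a direct sum over $\pi$. A closed block receives no contribution from the terms $\sE\sF$, and the other blocks receive none from the terms $\one$.

If some block is crossed, $\sigma$ acts there by an isomorphism, and the summand is acyclic. Otherwise different blocks meet different strands. The summand is then the tensor product of a polynomial ring and one complex for each block. For a straight block in positions $i,i+1$, this is the Koszul complex of $\kk[x_i,x_{i+1}]$ on $x_{i+1}-x_i$ in the case of $\sH_j$, and on $(x_{i+1}-x_i,\,x_i)$ in the case of $\sZ$. For a closed block it is the inclusion $\kk[t]_{<j}\to\kk[t]$, respectively the isomorphism $(t,1):\kk[t]\oplus\kk\to\kk[t]$.

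So the associated graded complex has cohomology only in its last degree. The same then holds for the filtered complex, and the associated graded of its cohomology is as stated.
\end{proof}

Consequently, if $W$ and $W'$ have the same number of blocks $\sZ$, then in the homotopy category
\begin{equation}\label{eq_hom_W}
\Hom(W,W'[i])=0\quad\text{for }i<0,\qquad \Hom(W,W')=\Hom(M_W,M_{W'}).
\end{equation}
A morphism $W\to W'$ is thus represented by a morphism $\overline W\to\overline{W'}$ which descends to the cokernels. Composites and tensor products can be computed on representatives.

\subsection{A central structure on \texorpdfstring{$\sZ$}{Z}}

Let $\theta$ be the monoidal automorphism of $\dC$, and of $\mcT$, which shifts a word of content $(m,n)$ by $q^{2(m-n)}$. It lifts conjugation by $K$ and fixes $\sZ$ and $\sH_j$.

\begin{prop}\label{prop_central}
There are isomorphisms $\zeta_X:X\sZ\to\sZ\,\theta^2(X)$ in $\mcT$, natural in $X\in\dC$, such that $\zeta_\one=\id$ and
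\begin{equation}\label{eq_mult}
\zeta_{XY}=(\zeta_X\otimes\id)(\id\otimes\zeta_Y).
\end{equation}
\end{prop}

\begin{proof}
For a block $\sZ$ in positions $i,i+1$, the cokernel is taken modulo the right ideal $J_i$ generated by $\sigma_i,\eta_i,x_i$. Since $x_{i+1}-x_i=\sigma_ih_i$, we may use $x_{i+1}$ as a generator in place of $x_i$. The ideal $J_i$ is stable under left multiplication by dots.

Let $s=1-(x_1-x_2)\tau\in\End(\sE\sE)$. It exchanges the two dots and satisfies $s\tau=\tau$, $\tau s=-\tau$. Put
\[
\alpha=\tau_2\sigma_1:\sE\sF\sE\to\sF\sE\sE,\qquad \beta=h_1s_2=h_1-(x_1-x_3)h_1\tau_2:\sF\sE\sE\to\sE\sF\sE.
\]
Then $\alpha J_2\subset J_1$, because
\[
\alpha\sigma_2=\sigma_1\sigma_2\tau_1,\qquad \alpha\eta_2=\tau_2^2\eta_1=0,\qquad \alpha x_3=x_2\alpha-\sigma_1.
\]
By \eqref{eq_braid}, $h_1\tau_2\sigma_1\equiv1$ modulo $J_2$. So $\beta J_1\subset J_2$, because
\[
\beta x_1=x_2\beta,\qquad \beta\eta_1=-(x_1-x_3)(x_1-x_2)\eta_2,\qquad \beta\sigma_1\equiv(x_1-x_2)-(x_1-x_3)\equiv0.
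\]
Next, $\beta\alpha=h_1\tau_2\sigma_1\equiv1$ modulo $J_2$, while modulo $J_1$
\[
\alpha\beta=\tau_2(x_2-x_1)s_2\equiv-\tau_2x_3=1-x_2\tau_2\equiv1.
\]
Hence $\alpha$, which has degree $-4$, represents an isomorphism $\zeta_\sE:\sE\sZ\to\sZ\,\theta^2(\sE)$. Its mirror image $\tau'_1\sigma_2$ represents an isomorphism $\sZ\,\theta^2(\sF)\to\sF\sZ$, and we let $\zeta_\sF$ be the inverse. Define $\zeta$ on words by \eqref{eq_mult}.

We check naturality on generators. For $x$ and $\tau$ it follows from
\[
\alpha x_1=x_3\alpha+\sigma_1(1-\eta_2\eps_1),\qquad (\tau_2\tau_3\sigma_1\sigma_2)\tau_1=\tau_3(\tau_2\tau_3\sigma_1\sigma_2).
\]
For $\eta$ and $\eps$, move $\zeta_\sF$ to the other side of the equation. The required identities are then the following instances of \eqref{eq_fork}:
\[
\tau_3\sigma_2\eta_1=\tau_1'\tau_3\eta_2=\tau'_1\sigma_2\eta_3,\qquad
\eps_3\tau_2\sigma_1=\eps_2\sigma_1\sigma_3=\eps_1\tau'_2\sigma_3.
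\]
Naturality for $\sigma$ and for the dot on $\sF$ follows. Finally, let $g=(\id\otimes h)\zeta_{\sF\sE}-\zeta_{\sE\sF}(h\otimes\id)$. Since $\sigma h$ is a difference of dots, $\sigma_3g=0$, and so $(x_3-x_4)g=h_3\sigma_3g=0$. In each nonzero summand of $\gr M_{\sZ\sE\sF}$, positions $3$ and $4$ lie on two different strands, neither of which ends in the block. So $x_3-x_4$ is injective on $M_{\sZ\sE\sF}$, and $g=0$.
\end{proof}

To extend $\zeta$ to complexes we use a standard lemma. Let $\Psi,\Psi'$ be additive functors from $\dC$ to bounded complexes over an additive category, extended to complexes by totalization. Call a map $\Psi X\to\Psi'Y$ \emph{triangular} if it sends $\Psi X^p$ into $\bigoplus_{r\ge0}\Psi'Y^{p+r}$ for each $p$. Its components with $r=0$ form its \emph{diagonal}. The usual Koszul signs are understood.

\begin{lem}\label{lem_extend}
Suppose that $\Hom(\Psi A,\Psi'B[i])=0$ in the homotopy category for all $A,B\in\dC$ and $i<0$. Consider homotopy classes $\Psi X^p\to\Psi'Y^p$ which commute with the differentials of $X$ and $Y$. They form the diagonal of a triangular chain map $\Psi X\to\Psi'Y$, which is unique up to homotopy.
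\end{lem}

\begin{proof}
Triangular maps of all homological degrees form a complex, with a finite filtration by $r$. Its spectral sequence has $E_1^{r,i}=\prod_p\Hom(\Psi X^p,\Psi'Y^{p+r}[i])$ for $r\ge0$, and lies in the first quadrant. So $H^0=E_2^{0,0}$, which is the claim.
\end{proof}

The lemma applies to $X\mapsto X\sZ$ and $X\mapsto\sZ\,\theta^2(X)$, by \eqref{eq_hom_W}. For $X\in\mcT$ let $\zeta_X$ be the triangular map with diagonal $(\zeta_{X^p})_p$. It is invertible in $\mcT$, since its diagonal is. It is natural in $X$ and satisfies \eqref{eq_mult}, since in each of these identities both sides are triangular with the same diagonal.

Extend $\Phi$ termwise to an exact monoidal functor $\mcT\to\widehat\mfU$.

\begin{prop}\label{prop_trivial}
There is an isomorphism $\Phi(\sZ)\cong(q^{-2\lambda}1_\lambda)_\lambda$ under which every $\Phi(\zeta_X)$ becomes the identity. Moreover, $\zeta_\sZ=\id_{\sZ\sZ}$.
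\end{prop}

\begin{proof}
The morphisms $\sigma$ and $x_1^i\eta$ factor through the second differential of $\sZ$, and $\sigma$ and $\eps x_1^i$ factor through the first. By \eqref{eq_expand}, in each weight the first differential is a split monomorphism and the second is a split epimorphism. So $\Phi(\sZ)1_\lambda$ is homotopy equivalent to an object of $\dot\mfU$ in degree $0$. By \eqref{eq_classes} and the Krull--Schmidt property, this object is $q^{-2\lambda}1_\lambda$.

Choose such equivalences. Then $\Phi(\zeta_\sE)$ and $\Phi(\zeta_\sF)$ become degree zero automorphisms of $\mathcal E1_\lambda$ and $\mathcal F1_\lambda$, that is, nonzero scalars. Rescaling the equivalences one at a time, we make all the scalars for $\sE$ equal to $1$. Naturality with respect to $\eta\neq0$ then makes those for $\sF$ equal to $1$. This proves the first claim for $X\in\dC$, and uniqueness in Lemma~\ref{lem_extend} gives it for $X\in\mcT$.

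By \eqref{eq_hom_W}, $\End(\sZ\sZ)$ embeds in $M_{\sZ\sZ}(\sF\sE\sF\sE)$. Only two matchings have both blocks straight. They are the identity, of degree $0$, and the exchange of the two pairs, of degree $-2$. So $\zeta_\sZ$ is a scalar by Proposition~\ref{prop_resolution}, and the first claim shows that this scalar is $1$.
\end{proof}

\subsection{The category \texorpdfstring{$\mcD$}{D}}

Let $\widetilde\mcT=\bigoplus_{m\in\Z}\mcT\sK^m$ be a direct sum of copies of $\mcT$, with the tensor product
\[
(X\sK^m)(Y\sK^n)=X\,\theta^m(Y)\,\sK^{m+n}.
\]
Put $\Omega=\sZ\sK^2$. We have natural isomorphisms $\zeta_A:A\Omega\to\Omega A$ for $A\in\widetilde\mcT$, which satisfy \eqref{eq_mult} and $\zeta_\Omega=\id$.

Define $\mcD$ to have the same objects as $\widetilde\mcT$. For $A\in\mcT\sK^m$ and $B\in\mcT\sK^n$ set
\[
\Hom_\mcD(A,B)=\varinjlim_{m+2k=n+2l}\Hom_{\widetilde\mcT}(A\Omega^k,B\Omega^l),
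\]
with transition maps $g\mapsto g\otimes\id_\Omega$. This space is zero if $m-n$ is odd. Thus $\mcD$ is equivalent to the direct sum, over $m=0,1$, of the colimits of
\begin{equation}\label{eq_colim}
\mcT\sK^m\xrightarrow{\ -\otimes\Omega\ }\mcT\sK^{m+2}\xrightarrow{\ -\otimes\Omega\ }\mcT\sK^{m+4}\lra\cdots.
\end{equation}
These functors are exact. Every morphism, and every equality of morphisms, comes from a finite stage. Hence $\mcD$ is triangulated and idempotent complete, and $K_0$ commutes with the colimits.

The tensor product of $g:A\Omega^k\to B\Omega^l$ and $g':A'\Omega^{k'}\to B'\Omega^{l'}$ is defined as
\[
AA'\Omega^{k+k'}\cong A\Omega^kA'\Omega^{k'}\xrightarrow{\ g\otimes g'\ }B\Omega^lB'\Omega^{l'}\cong BB'\Omega^{l+l'},
\]
with the outer isomorphisms given by $\zeta$. This is clearly compatible with the transition maps in $g'$. By naturality, $\zeta_{A'\Omega^{k'}}$ and $\zeta_{B'\Omega^{l'}}$ intertwine $g'\otimes\id_\Omega$ with $\id_\Omega\otimes g'$. They equal $\zeta_{A'}\otimes\id$ and $\zeta_{B'}\otimes\id$, because $\zeta_\Omega=\id$. This gives compatibility with the transition maps in $g$. Functoriality is seen on composable representatives, and associativity follows from \eqref{eq_mult}. So $\mcD$ is monoidal, and so is the functor $\widetilde\mcT\to\mcD$. The tensor product is exact in each variable, since triangles come from finite stages.

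The following corollary gives parts (a) and (b) of Theorem~\ref{thm_main}.

\begin{cor}
The assignment $[X\sK^m]\mapsto[X]K^m$ is an isomorphism of $\mcA$-algebras $K_0(\mcD)\cong\UA$. The functor $\Phi$ extends to an exact monoidal functor $\mcD\to\widehat\mfU$ with $\Phi(\sK)=(q^\lambda1_\lambda)_\lambda$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm_additive}, the assignment identifies $K_0(\mcT\sK^m)$ with $U'K^m$, compatibly with products. By \eqref{eq_classes}, the functors in \eqref{eq_colim} induce the inclusions $U'K^m\subset U'K^{m+2}$. Now apply Proposition~\ref{prop_ring}(a).

The formula for $\Phi(\sK)$ defines a monoidal functor on $\widetilde\mcT$. Proposition~\ref{prop_trivial} identifies $\Phi(\Omega)$ with the unit object, so $\Phi$ descends to $\mcD$. It remains monoidal, since each $\Phi(\zeta_A)$ becomes the identity.
\end{proof}

\section{Coherent sheaves on projective spaces}
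\label{sec_sheaves}

Our goal here is Theorem~\ref{thm_main}(c). We embed the hom spaces on both sides in the nilHecke algebra and compare them there.

\vspace{0.07in}

{\bf Vector bundles.}
Let $f:(\PP^1)^n\to\PP^n$ be the quotient map. For $\bj\in\Z_{\ge0}^n$, the product of the bundles $\mcO_{\PP^1}(j_a)$ in $\Coh(\PP)$ is
\[
V_\bj=f_*\bigl(\mcO(j_1)\boxtimes\dots\boxtimes\mcO(j_n)\bigr).
\]
Identify $\mcO(j)$ with $\mcO(j\cdot\infty)$, using a coordinate $t$ of weight $2$. In the linearization of~\cite{Kh1} the section $t^i$ has weight $2i-j$. Recall that $\NH_n$ is the algebra of endomorphisms of $\kk[t_1,\dots,t_n]$ which are linear over symmetric polynomials. It has a basis $t_1^{i_1}\cdots t_n^{i_n}\partial_v$, $v\in S_n$, where the $\partial_v$ are products of the divided differences $\partial_a$. Restriction to $S^n(\mathbb A^1)$ identifies the space of all morphisms $V_\bj\to V_\bk$, equivariant or not, with a subspace
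\[
G(\bj,\bk)\subset\NH_n.
\]
These identifications respect composition and tensor products.

\vspace{0.07in}

{\bf Modules.}
Let $M_\bj$ be the module resolved by $\sH_{j_1}\cdots\sH_{j_n}$, and write $M_\infty$ when all $j_a=\infty$. These modules are quotients of $u=(\sF\sE)^n$. Let $e_a\in\Z^n$ be the unit vectors, and put $\be=(1,\dots,1)$. By \eqref{eq_slide}, both the identity of $u$ and the dot $t_a=x_{2a-1}$ induce maps $M_\bj\to M_{\bj+e_a}$. The sequence
\begin{equation}\label{eq_euler}
0\lra M_\bj\xrightarrow{\ (t_a,\,-1)^T\ }M_{\bj+e_a}^{\oplus2}\xrightarrow{\ (1,\ t_a)\ }M_{\bj+2e_a}\lra0
\end{equation}
is exact. Indeed, Proposition~\ref{prop_resolution} reduces this to the same sequences for the spaces $\kk[t]$ and $\kk[t]_{<j}$.

Let $\partial=-h_2\tau_1'\tau_3\sigma_2\in\End(\sF\sE\sF\sE)$. By \eqref{eq_braid}, $h_2\tau_3\sigma_2=\sigma_3\tau_2h_3+1-\eta_3\eps_2$. Together with \eqref{eq_fork}--\eqref{eq_braid2}, this gives
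\begin{equation}\label{eq_partial}
\partial\sigma_1=-(\sigma_3\tau_2h_3+1)\sigma_1\tau_2',\qquad \partial\eta_1=0,\qquad \partial x_1-x_3\partial=1+\sigma_3\tau_2h_3-\eta_3\eps_2.
\end{equation}
Mirror symmetry sends $\partial$ to $-\partial$. The first two formulas and their mirror images show that $\partial$ induces a map $M_{(1,1)}\to M_{(0,0)}$. We obtain maps $\partial_a:M_\be\to M_{\be-e_a-e_{a+1}}$.

\begin{lem}\label{lem_embed}
Every homomorphism $M_\bj\to M_\bk$ induces an endomorphism of $M_\infty$ and is determined by it. The maps $t_a,\partial_a$ give an isomorphism $\NH_n\cong\End(M_\infty)$.
\end{lem}

\begin{proof}
Only matchings with all blocks straight contribute to $\gr M_\infty$. In particular $M_\infty$ vanishes on words shorter than $u$. The kernel of $M_\bj\to M_\infty$ is generated on such words, so the induced endomorphism exists.

In a matching $u\to u$ with all blocks straight, each bottom $\sF$ goes to the same block as some bottom $\sE$ on its right. This forces the matching to permute the $n$ pairs $\sF\sE$. Hence the elements $t_1^{i_1}\cdots t_n^{i_n}\partial_v$ form a basis of $M_\infty(u)$, and so of its subspace $\End(M_\infty)$. For $n=2$ there is nothing in degree $-4$, so $\partial^2=0$. For $n=3$ the part of degree $-6$ is one-dimensional. The two sides of the braid relation have the same leading term there, so they are equal. The third formula of \eqref{eq_partial} and its mirror image give $\partial t_1-t_2\partial=t_1\partial-\partial t_2=1$. This proves the last claim.

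A nonzero homomorphism $M_\bj\to M_\bk$ is given by a nonzero element $y\in M_\bk(u)$ with $y\sigma_{2a-1}=0$ for all $a$. Its leading term in $\gr M_\bk(u)$ satisfies the same equations. Precomposition with $\sigma_{2a-1}$ sends summands indexed by different matchings to summands indexed by different matchings.

Suppose the two strands starting at the $a$-th bottom pair of $\pi$ do not end in a common block. Exchanging their bottom endpoints then changes the type of no block. By the remarks after \eqref{eq_sigma_rule}, the map on this summand is multiplication by $1$ or by $t_b-t_{b'}$, for two different straight blocks $b,b'$. It is therefore injective. So the leading term of $y$ involves only permutations of the pairs. These summands map isomorphically to $\gr M_\infty(u)$, and the image of $y$ in $M_\infty(u)$ is nonzero.
\end{proof}

Thus $\Hom(M_\bj,M_\bk)$ is identified with a subspace $L(\bj,\bk)\subset\NH_n$, again compatibly with composition and tensor products.

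\begin{lem}\label{lem_compare}
If all $j_a\ge1$, then $G(\bj,\bk)\subset L(\bj,\bk)$.
\end{lem}

\begin{proof}
The diagonal of $\PP^1\times\PP^1$ is cut out by the section $t_1-t_2$ of $\mcO(1)\boxtimes\mcO(1)$. So $\partial_a\in G(\be,\be-e_a-e_{a+1})$. Hence the algebra $A$ generated by the operators
\begin{equation}\label{eq_ops}
(t_a-z)(t_{a+1}-z)\partial_a,\qquad z\in\kk,\quad 1\le a<n,
\end{equation}
lies in both $G(\be,\be)$ and $L(\be,\be)$.

The open sets $S^n(\PP^1\setminus\{z\})$, $z\in\kk$, cover $\PP^n$. On such a set, division by the symmetric section $\prod_b(t_b-z)$ identifies sections of $V_\be$ with polynomials in the variables $1/(t_b-z)$. Up to sign, the operators \eqref{eq_ops} become the divided differences in these variables. Therefore $A$ generates the sheaf $\mathcal{E}nd(V_\be)$ as a left $f_*\mcO$-module. View this sheaf as a coherent sheaf on $(\PP^1)^n$, and twist it by the ample bundle $f^*\mcO(d)$. Serre vanishing gives, for $d\gg0$,
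\[
G(\be,(d+1)\be)=H^0\bigl((\PP^1)^n,\mcO(d,\dots,d)\bigr)\cdot A\ \subset\ L(\be,(d+1)\be).
\]

The sequence \eqref{eq_euler} and Lemma~\ref{lem_embed} yield two implications, for $g\in\NH_n$:
\begin{align*}
g,\ t_ag\in L(\bj,\bk+e_a)\ &\Longrightarrow\ g\in L(\bj,\bk),\\
g,\ gt_a\in L(\bj,\bk)\ \text{ and }\ j_a\ge1\ &\Longrightarrow\ g\in L(\bj+e_a,\bk).
\end{align*}
Their converses hold for $G$, since $1$ and $t_a$ are morphisms $V_\bj\to V_{\bj+e_a}$. Descending induction on $\bk$ now proves the lemma for $\bj=\be$, and ascending induction on $\bj$ proves it in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(c)]
Let $\mathcal V\subset\Coh(\PP)$ be the full monoidal subcategory formed by summands of sums of character twists of the $V_\bj$, for $n\ge0$ and $\bj\in\{1,2\}^n$. We use Khovanov's splitting theorem~\cite[Theorem~4.4]{Kh1}. For $0\le c\le n$ and $0\le b\le m$, it decomposes the product of $\mcO_{\PP^n}(2-c)$ and $\mcO_{\PP^m}(2-b)$ into character twists of the bundles $\mcO(2-k)$, where exactly the values $\max(b,c)\le k\le\min(n+b,m+c)$ occur. By induction, the indecomposables of $\mathcal V$ are the character twists of $\mcO_{\PP^n}(2-c)$, $0\le c\le n$. These bundles have no higher Ext groups between them. They generate the derived category, by Beilinson's resolution of the diagonal~\cite{Be}, which is equivariant. So $K^b(\mathcal V)\to D^b(\Coh(\PP))$ is a monoidal equivalence.

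Extend the tensor product of $\dC$ to all modules, so that it preserves colimits in each variable. Then $M_\bj\otimes M_\bk=M_{(\bj,\bk)}$, and the higher derived tensor products vanish by Proposition~\ref{prop_resolution}. Write $|\bj|=\sum j_a$. An element of $G(\bj,\bk)$ of degree $d$ in $\NH_n$ has weight $d+|\bj|-|\bk|$. So Lemmas~\ref{lem_embed} and~\ref{lem_compare} give a monoidal functor from $\mathcal V$ to modules and degree zero maps, with
\[
V_\bj\longmapsto q^{\,n-|\bj|}M_\bj.
\]
Apply it termwise to complexes. The result is an exact functor from $K^b(\mathcal V)$ to the derived category of modules. It is monoidal, by the vanishing of higher tensor products. It lands in the thick subcategory $\mcT$, by Proposition~\ref{prop_resolution}, and $\theta$ acts trivially on its image. Multiplying the component for $\PP^n$ by $\sK^n$ gives an exact monoidal functor to $\widetilde\mcT$. Let $\Theta$ be its composite with $\widetilde\mcT\to\mcD$.

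We have $\Theta(\mcO_{\PP^1}(j))\cong q^{1-j}\sH_j\sK$ for $j=1,2$, and also for $j=0$ by \eqref{eq_euler}. By \eqref{eq_classes}, the homomorphism $R\to\UA$ induced by $\Theta$ agrees in degree one with \eqref{eq_Kh} followed by $K\mapsto K^{-1}$. The algebra $\Q(q)\otimes R$ is generated in degree one~\cite[Lemma~2.1]{Kh2}, so the two homomorphisms agree everywhere. Finally, put $\sF^\circ=q^{-1}\sF\sK$, which has class $F$. The cone of
\[
\sigma:\ \sE\,\sF^\circ=q^{-1}\sE\sF\sK\lra q\,\sF\sE\sK=\sF^\circ\sE
\]
is $q\sH_0\sK$. This gives the triangle \eqref{eq_triangle}.
\end{proof}

\section{Proof of Proposition~\ref{prop_basis}}
\label{sec_basis}

We straighten diagrams by induction on the number of crossings. An \emph{error term} is a diagram with fewer crossings and no larger level. Modulo error terms dots slide along strands, so they can be moved out of the way, and we ignore them.

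Write $D\sim D'$ if two diagrams are related by the interchange law, by \eqref{eq_zigzag} and \eqref{eq_fork}, and by braid moves. These moves hold modulo error terms of strictly smaller level. They preserve the level, the way endpoints are joined, and the property of being reduced. Call a diagram \emph{negligible} if it is $\sim$-equivalent to one containing $\psi_i\psi_i$, $h\eta$ or $\eps h$. A negligible diagram is not reduced, and it is a linear combination of error terms. Both notions are invariant under rotating diagrams by a half-turn while keeping the letters.

For a word with $\sE$ in position $a$ and $\sF$ in position $b>a$, define the \emph{long cap}
\[
\eps_{a,b}=\eps_a\psi_{a+1}\cdots\psi_{b-1}=\eps_{b-1}\psi_{b-2}\cdots\psi_a.
\]
The two expressions agree by \eqref{eq_fork}, and neither contains $h$. Long cups are obtained by rotation. The composite $\eps_{a,b}\psi_k$ is
\begin{itemize}
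\item equivalent to some $\psi_{k'}\eps_{a,b}$ if $\{k,k+1\}\cap\{a,b\}=\emptyset$, by interchange and braid moves;
\item a long cap if $k=a-1$ or $k=b$;
\item negligible if $k=a$ or $k=b-1$.
\end{itemize}
In $\eps_{a,b}\eta_k$ the letters force $k\neq a$ and $k+1\neq b$. This composite is
\begin{itemize}
\item a long cap followed by a cup if $k+1<a$ or $k>b$;
\item a product of crossings if $k+1=a$ or $k=b$, by \eqref{eq_zigzag} and the first or second expression for $\eps_{a,b}$, respectively;
\item negligible if $a<k<b-1$, since it contains $\psi_k\psi_{k+1}\eta_k=\psi_k\psi_k\eta_{k+1}$.
\end{itemize}
Build a diagram from the top down, one elementary morphism at a time. These rules and their rotations show that it is negligible or equivalent to a diagram consisting of long caps, then crossings, then long cups.

Next we order the long caps. Suppose that a cap with endpoints $a<b$ is directly followed by one with endpoints $a'<b'$, where $b'<b$. Positions are counted before both caps. There are three cases.
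\begin{itemize}
\item If $b'<a$, the two caps commute.
\item If $a<a'$, pull the crossings of the second cap below the first one. The diagram then contains $\eps_{i+1}\psi_i\psi_{i+1}=\eps_i\psi_{i+1}\psi_{i+1}$ for some $i$, and is negligible.
\item If $a'<a<b'$, present the caps by moving the letter at $a$ to the right and the letter at $b'$ to the left. In either order, the composite is a reduced word for the transposition $(a\ b')$ followed by the same two disjoint long caps. So the caps commute up to $\sim$.
\end{itemize}
Thus, unless the diagram is negligible, its caps can be arranged by increasing right endpoints. The cups are arranged by the rotated rule. The crossings in the middle are negligible or equivalent to a fixed reduced word for their permutation.

The outcome is a reduced diagram $D_\pi$ which depends only on a matching $\pi$, and every matching has such a diagram. By induction, the dotted $D_\pi$ of level $\le l$ span the $l$-th step of the filtration. In particular the filtration is finite. A reduced diagram is never negligible, so it is equivalent to its $D_\pi$. Hence $[\pi]$ is well defined, and \eqref{eq_sigma_rule} holds.

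It remains to prove independence. For $w=w'=\sE^n$ the dotted $D_\pi$ are the standard basis of $\NH_n$. They are independent after applying the functor $\Phi$ of Proposition~\ref{prop_Phi}. Together with the spanning statement, this proves the proposition in that case.

In general, compose with crossings $\sigma$ at the bottom and at the top, until the source is $\sE^c\sF^d$ and the target is $\sF^b\sE^a$. Then use the adjunction
\[
\Hom(\sE^c\sF^d,\sF^b\sE^a)\cong\Hom(\sE^b\sE^c,\sE^a\sE^d),
\]
which takes reduced diagrams to reduced diagrams. The resulting map $\Hom_\mcC(w,w')\to\End(\sE^n)$ shifts the filtration by a constant. By \eqref{eq_sigma_rule} and its counterpart at the bottom, the associated graded map is
\[
p\,[\pi]\longmapsto p\,\delta_\pi\,[\overline\pi],\qquad p\in P_\pi.
\]
Here $\delta_\pi\in P_\pi$ is a product of nonzero linear forms, and $\pi\mapsto\overline\pi\in S_n$ is injective. Independence for $w,w'$ therefore follows from independence for $\sE^n$. \hfill$\square$

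\end{document}
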